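# The Value of Feedback in the Binary Wyner–Ziv Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaspi's 1985 work left open whether interaction can lower the rate of lossy source coding with side information at the decoder. We settle this question for the original example of Wyner and Ziv, the doubly symmetric binary source under Hamming distortion. It is shown that, for any number of messages, the forward rate $R_1$ and the feedback rate $R_2$ satisfy $R_1+\kappa^2R_2\ge R_{\rm WZ}(D)$. The constant $\kappa^2<1/2$ is explicit and is the best possible for every crossover probability. In particular, one message minimizes the sum-rate. We also determine, at every distortion, the forward rate saved per unit of feedback as the feedback rate vanishes. Finally, we show that the symmetry cannot be dropped: if the side information is slightly biased, two messages strictly outperform Wyner–Ziv coding under the same distortion measure.

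## I. Introduction

### A. Motivation and related works

Wyner and Ziv [1] found the least rate $R_{\rm WZ}(D)$ at which a source can be described to a decoder holding correlated side information. They evaluated it for the doubly symmetric binary source (DSBS) under Hamming distortion, where the encoder's ignorance of the side information causes a strict loss. Feedback from the decoder can reduce this loss, but it also consumes rate.

Kaspi [2] characterized the achievable rates for any fixed number of messages. His formula does not reveal whether additional messages lower the sum-rate, since each of them adds an auxiliary random variable to a nonconvex optimization. Interaction does not help in lossless reproduction, whereas it can help greatly in function computation [5], [6]. Ma and Ishwar [3] gave the first example in which it helps in lossy reproduction. They used the DSBS with the erasure distortion, under which a wrong guess has infinite cost. They also described the infinite-message limit in convex-geometric terms [4].

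These results do not decide the example of [1]. We have found no answer for that example in the literature, even for two messages. Nor do we know of an earlier binary source for which interaction helps under Hamming distortion.

### B. Main contributions

**General converse.** We prove an outer bound for the DSBS that holds for any number of messages (Theorem 1). It says that one bit of feedback never saves more than $\kappa^2<1/2$ bit of forward rate. The proof reduces all protocols to one inequality on a two-parameter family of posterior distributions.

**Exact results.** We match the bound with a three-message scheme, which gives the slope of the rate region at the Wyner–Ziv point (Theorem 2). We then show that no bound of this kind survives a small bias in the side information (Theorem 3). Table I lists the conclusions.

| Source | Distortion measure | Can interaction lower the sum-rate? | Reference |
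|---|---|---|---|
| DSBS | erasure | yes | [3] |
| DSBS | Hamming | no, for any number of messages | Theorems 1, 2 |
| DSBS with slightly biased side information | Hamming | yes, with two messages | Theorem 3 |

*Table I. Interaction in binary lossy source coding.*

Section II states the problem and Section III gives the outer bound. Section IV relates it to known results. Section V contains the exact results, Section VI discusses them, and Section VII concludes. The proof of the outer bound occupies the appendices.

*Notation.* Logarithms are natural and $h$ is the binary entropy function. Binary variables take values in $\{-1,1\}$. We write $(a)_+=\max\{a,0\}$ and
$$\varphi(z)=\ln2-h\Big(\frac{1-z}{2}\Big),$$
so that $\varphi'(z)=\operatorname{artanh}z$.

## II. Problem Formulation

Fix $p\in(0,1/2)$ and let $\rho=1-2p$. The DSBS has pmf $\mu(x,y)=(1+\rho xy)/4$. For $|\eta|\le1$ we also consider
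$$\mu_\eta(x,y)=\mu(x,y)(1+\eta y).$$
Under $\mu_\eta$, the variable $Y$ has mean $\eta$, and $X$ is obtained by flipping $Y$ with probability $p$. Nodes 1 and 2 observe $X^n$ and $Y^n$, respectively, where the pairs $(X_i,Y_i)$ are i.i.d. The source is $\mu$ except in Section V-B.

**Definition 1 (Interactive code).** In a $t$-message code the nodes speak alternately, and either may start. Each message is a function of the sender's sequence and of the earlier messages. Node 2 then computes $\hat X^n$ from $Y^n$ and all the messages. The rate $R_i$ is $1/n$ times the sum of the logarithms of the sizes of the message sets of node $i$. The distortion is $\frac1n\sum_j\Pr\{\hat X_j\ne X_j\}$.

**Definition 2 (Region and value of feedback).** A triple $(R_1,R_2,D)$ is achievable with $t$ messages if, for each $\epsilon>0$ and all large $n$, some $t$-message code exceeds none of its entries by more than $\epsilon$. Let $\mathcal R$ be the closure of the set of triples achievable for some $t$, and put
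$$R_1(D,\delta)=\min\{R_1:(R_1,\delta,D)\in\mathcal R\}.$$
The *value of feedback* is
$$V(D)=\lim_{\delta\downarrow0}\frac{R_1(D,0)-R_1(D,\delta)}{\delta}.$$

**Remark 1.** By time sharing, $R_1(D,\delta)$ is convex in $\delta$. Hence the limit exists and equals the supremum of the ratio.

We use two published results. Call $U=(U_1,\dots,U_t)$ a *protocol* if its entries have finite alphabets and are generated alternately by the two nodes. Each $U_j$ is drawn from a conditional pmf that depends only on $U_1,\dots,U_{j-1}$ and on the sender's letter, $X$ or $Y$.

**Kaspi's theorem** ([2]; see also [10, Ch. 20]). A triple is achievable with $t$ messages if and only if, for some $t$-message protocol $U$ and some function $g$,
$$R_1\ge I(X;U|Y),\qquad R_2\ge I(Y;U|X),\qquad D\ge\Pr\{X\neq g(U,Y)\}.\tag{1}$$

With a single message from node 1, this gives $R_{\rm WZ}(D)$. To evaluate it for the DSBS, define
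$$F(z)=\varphi(z)-\varphi(\rho z),\qquad k(z)=\frac{1}{(1-z^2)(1-\rho^2z^2)},$$
so that $F''=(1-\rho^2)k$. Let $c\in(\rho,1)$ be the unique solution of
$$F(c)=(c-\rho)F'(c),\qquad\text{equivalently}\qquad\int_0^c(z-\rho)k(z)\,dz=0,\tag{2}$$
and let $D_c=(1-c)/2$.

**The binary Wyner–Ziv function** [1]. For the DSBS, $R_{\rm WZ}(D)=0$ when $D\ge p$, and
$$R_{\rm WZ}(D)=\begin{cases}F(1-2D),&0\le D\le D_c,\\ 2F'(c)(p-D),&D_c\le D\le p.\end{cases}\tag{3}$$

## III. Outer Bound on the Rate-Distortion Region

We first describe the posteriors that a protocol can produce. Its conditional pmf factors as $P(u|x,y)=\alpha_u(x)\beta_u(y)$, by grouping the factors contributed by each node. Hence the law of $(X,Y)$ given $U=u$ is
$$\nu_{\xi,\eta}(x,y)=\frac{\mu(x,y)(1+\xi x)(1+\eta y)}{Z},\qquad Z=1+\rho\xi\eta,$$
for some $(\xi,\eta)=(\xi_u,\eta_u)\in[-1,1]^2$. Under $\nu=\nu_{\xi,\eta}$, define
$$A=\mathbb E_\nu\ln\frac{1+\xi X}{1+\rho\xi Y},\qquad B=\mathbb E_\nu\ln\frac{1+\eta Y}{1+\rho\eta X},\qquad C=\mathbb E_\nu[XY]=\frac{\rho+\xi\eta}{Z}.$$
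The best estimate of $X$ from $Y$ is the sign of $\xi+\rho Y$. Its correlation with $X$ is
$$\Gamma=\frac1Z\begin{cases}|\xi+\rho\eta|,&|\xi|\ge\rho,\\ \rho+\xi\eta,&|\xi|\le\rho.\end{cases}$$

Let $D_U$ be the least distortion attainable from $(U,Y)$. Averaging over $U$ gives
$$\mathbb E A=I(X;U|Y),\quad \mathbb E B=I(Y;U|X),\quad\mathbb E\Gamma=1-2D_U,\quad\mathbb E C=\rho.\tag{4}$$
The last identity holds for every protocol, so we may attach a multiplier to it. For $m\in[c,1)$, put
$$s_m=F'(m),\qquad\gamma_m=\frac{\operatorname{artanh}(\rho m)}{m},\qquad G_m=ms_m-F(m)-\rho\gamma_m,$$
$$\Delta_m(\xi,\eta)=s_m\Gamma-\gamma_mC-G_m-A,\qquad T_m(D)=F(m)+s_m(1-2D-m).$$
Then (4) gives
$$\mathbb E\,\Delta_m=T_m(D_U)-I(X;U|Y).\tag{5}$$
Moreover, by (2) and (3),
$$R_{\rm WZ}(D)=T_m(D)\quad\text{for } 0<D\le p \text{ and } m=\max\{c,1-2D\}.\tag{6}$$

**Theorem 1 (Outer bound).** *Let $\kappa=s_c-\gamma_c$. Every $(R_1,R_2,D)\in\mathcal R$ satisfies*
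$$R_1+\kappa^2R_2\ \ge\ R_{\rm WZ}(D).\tag{7}$$
*The constant is given by*
$$\kappa=\int_0^c\frac{1-z/c}{(1-z^2)(1+\rho z)}\,dz\in(0,\ln2).\tag{8}$$

The proof is in Appendix C. It establishes the pointwise inequality
$$\Delta_m(\xi,\eta)\le\kappa^2B(\xi,\eta)\qquad\text{for all } m\in[c,1),\ (\xi,\eta)\in[-1,1]^2,\tag{9}$$
using the formulas of Appendix A and the two inequalities of Appendix B.

**Remark 2.** Since $\kappa^2<(\ln2)^2<1/2$, the minimum sum-rate over any number of messages is $R_{\rm WZ}(D)$. Every triple with $R_2>0$ has a strictly larger sum-rate. Also, $R_1(D,0)=R_{\rm WZ}(D)$.

**Remark 3.** The multiplier $\gamma_m$ is chosen so that $\Delta_m(\pm m,\eta)=0$ for every $\eta$. The Wyner–Ziv test channel produces $\xi=\pm m$, so (9) is tight along that scheme.

## IV. Known Cases and Related Work

*1) One-way coding [1].* Taking $R_2=0$ in (7) returns the converse part of (3).

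*2) The infinite-message limit [3], [4].* Ma and Ishwar regard the sum-rate as a functional of the source pmf and study it under changes of one marginal at a time. Inequality (9) is a dual certificate for their characterization, although our proof is direct. The family $\mu_\eta$, and the idea of letting the first message split the marginal of $Y$, come from [3]. We use both in Theorem 3.

*3) Key generation and correlation estimation [7], [8].* Liu, Cuff and Verdú conjectured that interaction does not help secret key generation from a DSBS. They reduced the conjecture to an inequality over the posteriors $\nu_{\xi,\eta}$ that contains a term affine in $C$. We borrow this device. Related information bounds for protocols on correlated bits appear in [8]. The task and the inequalities treated here are different.

*4) Information complexity [9].* Messages that are informative only with small probability are central to the optimal protocol for the AND function. The scheme of Theorem 2 uses one such message.

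## V. New Results on Interactive Binary Source Coding

The proofs below use
$$\Phi_\eta(\xi)=\int_0^\xi(\xi-z)(1-\rho\eta z)k(z)\,dz,\qquad\Psi_\eta(\xi,m)=\int_m^\xi(\xi-z)(1-\rho\eta z)k(z)\,dz,$$
and $L_m=Z\Delta_m/(1-\rho^2)$. By symmetry, $L_m(-\xi,-\eta)=L_m(\xi,\eta)$. Lemma 1 in Appendix A shows that
$$ZA=(1-\rho^2)\Phi_\eta(\xi),\qquad ZB=(1-\rho^2)\Phi_\xi(\eta),\tag{10}$$
$$L_m(\xi,\eta)=\gamma_m\eta(m-\xi)-\Psi_\eta(\xi,m)\qquad(\xi\ge\rho),\tag{11}$$
$$L_c(\xi,\eta)=\kappa\xi\eta-\Phi_\eta(\xi)\qquad(|\xi|\le\rho).\tag{12}$$

### A. Symmetric source with a small feedback rate

**Theorem 2.** *Let $0<D<p$ and $m=\max\{c,1-2D\}$. Then*
$$V(D)=w_m:=\sup\left\{\frac{L_m(\xi,\eta)}{\Phi_\xi(\eta)}:\ |\xi|<m,\ 0<|\eta|\le1\right\},$$
*and three messages suffice to attain this limit. One has $\gamma_m^2/k(m)\le w_m\le\kappa^2$, and*
$$V(D)=\kappa^2\qquad\text{for } D_c\le D<p.$$

**Remark 4.** Thus $\kappa^2$ cannot be lowered in (7), for any $p$. Feedback reduces the forward rate at every $D\in(0,p)$, but never by enough to pay for itself.

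*Proof.*

*1) Bounds on $w_m$.* Inequality (9) gives $w_m\le\kappa^2$. As $\eta\downarrow0$, we have $\Phi_\xi(\eta)=\eta^2/2+O(\eta^3)$ uniformly in $\xi$. Taking $\xi=m-\gamma_m\eta/k(m)$ in (11) gives $w_m\ge\gamma_m^2/k(m)$. Taking $\xi=\kappa\eta$ in (12) gives $w_c\ge\kappa^2$.

*2) Converse.* We claim that $L_m\le w_m\Phi_\xi(\eta)$ on the whole square. For $\eta=0$ this follows from (9). For $|\xi|<m$ and $\eta\neq0$ it is the definition of $w_m$. By symmetry, it remains to consider $\xi\ge m$. If $\eta>0$, then $L_m\le0$ by (11). If $\eta<0$, then
$$L_m\overset{(a)}{\le}\gamma_m|\eta|(\xi-m)-\frac{k(m)}2(\xi-m)^2\overset{(b)}{\le}\frac{\gamma_m^2\eta^2}{2k(m)}\overset{(c)}{\le}w_m\Phi_\xi(\eta),$$
where

- step $(a)$ uses $(1-\rho\eta z)k(z)\ge k(m)$ for $z\ge m$;
- step $(b)$ maximizes over $\xi$;
- step $(c)$ uses part 1 and $(1-\rho\xi z)k(z)\ge1$ for $z\le0$.

Hence $\Delta_m\le w_mB$. Averaging and using (1) and (4)–(6), we obtain $R_1+w_mR_2\ge R_{\rm WZ}(D)$. Therefore $V(D)\le w_m$.

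*3) Achievability.* Fix $|\xi|<m$ and $\eta\ne0$, and let $Z,\Gamma,B,\Delta_m$ be evaluated at this point. For small $\epsilon>0$ and $m'$ near $m$, use the following protocol.

- Node 1 sends $U_1=\pm1$ with $P(u_1|x)=(1+u_1\xi x)/2$.
- Node 2 sends $U_2=1$ with probability $\epsilon(1+u_1\eta y)$, and $U_2=0$ otherwise.
- If $U_2=1$, the protocol stops. Otherwise node 1 sends $U_3=\pm1$ with
$$P(u_3|x,u_1)=\frac{1+u_1u_3\xi/m'}{2}\cdot\frac{1+u_3m'x}{1+u_1\xi x}.$$

The last expression is nonnegative and sums to one over $u_3$.

The event $U_2=1$ has probability $\epsilon Z$, and its posteriors have parameters $\pm(\xi,\eta)$. On $U_2=0$ the parameters are $\big(u_3m',-u_1\epsilon\eta/(1-\epsilon)\big)$. It follows that
$$1-2D_U=\epsilon Z\Gamma+(1-\epsilon)m'-\epsilon\rho\xi\eta/m'.$$
By the implicit function theorem, we can choose $m'=m+O(\epsilon)$ so that $1-2D_U=m$.

By (10) and (11), the posteriors on $U_2=0$ then contribute $O(\epsilon^2)$ to the averages of both $B$ and $\Delta_m$. Thus (4) and (5) give
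$$I(Y;U|X)=\epsilon ZB+O(\epsilon^2),\qquad I(X;U|Y)=F(m)-\epsilon Z\Delta_m+O(\epsilon^2).$$
The ratio of the saving to the feedback rate tends to $\Delta_m/B=L_m(\xi,\eta)/\Phi_\xi(\eta)$. Taking the supremum proves $V(D)\ge w_m$ for $D\le D_c$.

For $D_c<D<p$, use the scheme with $m=c$ on a fraction $(p-D)/(p-D_c)$ of the letters, and set $\hat X=Y$ on the others. By (3), the saving and the feedback rate are multiplied by the same factor, so their ratio is unchanged. ∎

### B. Biased side information

**Theorem 3.** *Fix $p\in(0,1/2)$ and $w>0$. For every sufficiently small $\epsilon>0$, the source $\mu_\epsilon$ admits a triple $(R_1,R_2,D)$, achievable with two messages, such that*
$$R_1+wR_2<R_{\rm WZ}(D).$$
*Here $R_{\rm WZ}$ is the Wyner–Ziv function of $\mu_\epsilon$ under Hamming distortion.*

**Remark 5.** With $w=1$, interaction strictly lowers the sum-rate. Since $w$ is arbitrary, no bound of the form (7) with a fixed constant holds on a neighborhood of the DSBS.

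*Proof.*

*1) The one-way Lagrangian.* Every test channel can be written as $P(u|x)=q_u(1+\xi_ux)$, with $\sum_u q_u=1$ and $\sum_u q_u\xi_u=0$. For the source $\mu_\eta$, the output $u$ has probability $q_uZ$ and posterior $\nu_{\xi_u,\eta}$.

The conditional law of $X$ given $Y$ does not depend on $\eta$, so the identities in (4) for $A$, $\Gamma$ and $C$ remain valid. Also, $G_c=\rho\kappa$ by (2). For $\sigma\geq0$ and $s=s_c+(1-\rho^2)\sigma$, we therefore have
$$s(1-2D_U)-I(X;U|Y)=\rho s_c+(1-\rho^2)\sum_uq_u\,[L_c+\sigma Z\Gamma](\xi_u,\eta).\tag{13}$$
Let $M(\sigma,\eta)$ be the supremum of the last sum over all test channels.

*2) Expansion of $M$.* Put $\lambda=\gamma_c^2/k(c)$. Apply Lemma 3 of Appendix B with $m=c$ and $\eta=0$, divide by $(c-\xi)^2$, and let $\xi\to c$. This gives $2\lambda\Phi_0(c)\le\kappa^2c^2$. Since $\Phi_0(c)>c^2/2$, we conclude that $\lambda<\kappa^2$.

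Set $\tau=(\kappa^2-\lambda)/(2(c-\rho))$ and $\sigma=\tau\epsilon^2$. We claim that, for fixed $t>0$,
$$M(\sigma,t\epsilon)=\epsilon^2\chi(t)+o(\epsilon^2),\qquad\chi(t)=\max\Big\{\frac{\kappa^2t^2}2+\tau\rho,\ \frac{\lambda t^2}2+\tau c\Big\}.\tag{14}$$

Write $\eta=t\epsilon$. By (11) and (12), $L_c(\cdot,0)$ is nonpositive and vanishes only at $0$ and $\pm c$. The bracket in (13) converges to it uniformly, so the maximizers of the bracket in $\xi$ approach these three points. Near $0$ and near $c$, respectively, the bracket equals
$$\kappa\xi\eta-\frac{1+o(1)}2\,\xi^2+\sigma(\rho+o(1)),$$
$$\gamma_c\eta(c-\xi)-\frac{k(c)+o(1)}2\,(\xi-c)^2+\sigma(c+o(1)).$$
The point $-c$ is handled by symmetry. Maximizing these quadratics proves the upper bound in (14).

For the lower bound, use two-point test channels. The pair $\{\kappa\eta,-c\}$ puts weight $O(\epsilon)$ on $-c$, where $L_c=0$, and it attains the first branch of $\chi$. The pair $\{\pm c-\gamma_c\eta/k(c)\}$ attains the second.

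*3) The two-message scheme.* By the choice of $\tau$,
$$\chi(t)=\frac{\lambda t^2}2+\tau c+\frac{\kappa^2-\lambda}2\,(t^2-1)_+.$$
Hence, for $\theta\in(0,1)$,
$$\tfrac12\chi(1+\theta)+\tfrac12\chi(1-\theta)-\chi(1)\ge\tfrac12(\kappa^2-\lambda)\theta.\tag{15}$$

Let node 2 send $U_1=\pm1$ with
$$P(u_1|y)=\frac{1+\epsilon(1+u_1\theta)y}{2(1+\epsilon y)}.$$
Then $U_1$ is uniform, and the source given $U_1=u_1$ is $\mu_{\epsilon(1+u_1\theta)}$. The feedback rate satisfies
$$R_2=I(Y;U_1|X)\le I(Y;U_1)=\theta^2\epsilon^2/2+o(\epsilon^2).$$
Node 1 replies with a test channel attaining (14) at $t=1+u_1\theta$. Let $R_1$ and $D$ be the resulting forward rate and distortion. Then
$$R_{\rm WZ}(D)-R_1\overset{(a)}{\ge}s(1-2D)-R_1-\rho s_c-(1-\rho^2)M(\sigma,\epsilon)\overset{(b)}{\ge}\tfrac12(1-\rho^2)(\kappa^2-\lambda)\theta\epsilon^2-o(\epsilon^2),$$
where

- step $(a)$ applies (13) to an optimal one-way test channel for $\mu_\epsilon$ at distortion $D$;
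- step $(b)$ averages (13) over $U_1$ and uses (14) and (15).

Fix $\theta\in(0,1)$ with $w\theta<(1-\rho^2)(\kappa^2-\lambda)$. The right side then exceeds $wR_2$ for all small $\epsilon$. ∎

## VI. Discussion

### A. Numerical example

Table II gives rounded values of the constants. They are not used in the proofs. For example, at $p=0.1$ and $D_c\le D<p$, a small amount of feedback saves about $0.256$ forward bit per feedback bit.

| $p$ | $D_c$ | $\kappa$ | $\kappa^2$ |
|---|---|---|---|
| 0.05 | 0.0014 | 0.508 | 0.258 |
| 0.10 | 0.0075 | 0.506 | 0.256 |
| 0.25 | 0.088 | 0.418 | 0.175 |
| 0.35 | 0.219 | 0.282 | 0.079 |

*Table II. The value of feedback on the linear part of the Wyner–Ziv curve.*

As $p\to0$, dominated convergence in (8) gives $\kappa\to\int_0^1(1+z)^{-2}dz=1/2$. The value of feedback on the linear part thus tends to $1/4$.

### B. Limitations

Theorems 1 and 2 determine the minimum sum-rate and the slope of the region at zero feedback. They do not determine $R_1(D,\delta)$ for a general $\delta>0$. For $D<D_c$, the slope is given as a supremum over two real variables rather than in closed form. Theorem 3 concerns small biases and one distortion level for each bias. It does not classify all binary sources.

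## VII. Summary

We have determined when interaction pays in the binary example of Wyner and Ziv. For the symmetric source, no number of messages lowers the sum-rate, and feedback is exchanged for forward rate at a ratio of at most $\kappa^2$, which is sharp. For slightly biased side information, two messages lower the sum-rate. The full two-way region of the symmetric source remains to be found.

## Appendix A. Formulas for the Posteriors

The functions $\Phi_\eta(\xi)$ and $\Psi_\eta(\xi,m)$ are nonnegative, continuous on $[-1,1]^2$ and affine in $\eta$. Boundary cases below follow by continuity.

**Lemma 1.** *The following hold.*

1. *Identities (10)–(12) and formula (8) are valid, and $\kappa=\Phi_1(c)/c$.*
2. *For each $\eta\in[-1,1]$ there is a random variable $W$ with values in $(-1,1)$ such that, for $|\xi|,|m|<1$,*
$$\Phi_\eta(\xi)=\frac{\xi^2}2\,\mathbb E\frac1{1+\xi W},\qquad\Psi_\eta(\xi,m)=\frac{(\xi-m)^2}2\,\mathbb E\frac1{(1+mW)^2(1+\xi W)}.\tag{16}$$
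3. *$c>m_0:=2\rho/(1+\rho^2)$.*

*Proof.* *1)* Let $f(r)=(1+\xi r)\ln(1+\xi r)$. Since $\mathbb E[X|Y]=\rho Y$ under $\mu_\eta$,
$$ZA=\mathbb E_{\mu_\eta}[f(X)-f(\rho Y)].\tag{17}$$
As a function of $\xi$, this vanishes at $0$ together with its first derivative. Its second derivative is
$$\frac{1-\rho\eta\xi}{1-\xi^2}-\rho^2\,\frac{1-\rho\eta\xi}{1-\rho^2\xi^2}=(1-\rho^2)(1-\rho\eta\xi)k(\xi).$$
This proves the first identity in (10), and the second is symmetric.

Whenever $\Gamma=C$, the relation $G_c=\rho\kappa$ gives $\Delta_c=\kappa(C-\rho)-A$. Since $Z(C-\rho)=(1-\rho^2)\xi\eta$, we obtain (12). The same formula holds for $\eta=1$ and $\xi\ge\rho$, because $\Gamma=C$ there too.

For (11), let $Q(z)=\int_0^z(z-u)uF''(u)\,du$, so that $(1-\rho^2)\Phi_\eta=F-\rho\eta Q$. Differentiation verifies that
$$Q'(m)=ms_m-F(m)=G_m+\rho\gamma_m,\qquad mQ'(m)-Q(m)=\operatorname{artanh}m-m\gamma_m/\rho.$$
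For $\xi\ge\rho$,
$$Z\Delta_m=s_m(\xi+\rho\eta)-\gamma_m(\rho+\xi\eta)-G_m(1+\rho\xi\eta)-F(\xi)+\rho\eta Q(\xi).$$
At $\xi=m$, its derivative in $\xi$ is $-(1-\rho^2)\gamma_m\eta$. Its value there is
$$\rho\eta\,(s_m-\operatorname{artanh}m+\rho m\gamma_m)=0.$$
Taylor's formula with integral remainder now gives (11).

Comparing the two expressions for $L_c(c,1)$ yields $\kappa c=\Phi_1(c)$, which is the integral in (8). Finally, $0<\Phi_1(c)/c<\varphi(c)/c<\varphi(1)=\ln2$, by the convexity of $\varphi$.

*2)* Let $\omega(r)=\mathbb E_{\mu_\eta}[(X-r)_+-(\rho Y-r)_+]$ for $|r|<1$. Jensen's inequality shows that $\omega\ge0$, and its integral is $(1-\rho^2)/2$. Since $f''(r)=\xi^2/(1+\xi r)$, Taylor's formula in (17) gives
$$ZA=\xi^2\int_{-1}^1\frac{\omega(r)}{1+\xi r}\,dr.$$
Let $W$ have density $2\omega/(1-\rho^2)$. This proves the first formula in (16).

For the second, note that $\Psi_\eta(\xi,m)$ is $\Phi_\eta(\xi)$ minus its tangent at $m$. The corresponding remainder of $\xi^2/(1+\xi r)$ is $(\xi-m)^2/[(1+mr)^2(1+\xi r)]$.

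*3)* Write $\rho=\tanh J$, so that $m_0=\tanh2J$. The substitution $z=\tanh\theta$ gives
$$\int_0^{m_0}(z-\rho)k(z)\,dz=\int_0^{2J}\frac{\tanh(\theta-J)}{1+\rho\tanh\theta}\,d\theta<0,$$
because the numerator is odd about $J$ and the denominator is increasing. The integral in (2) increases with its upper limit beyond $\rho$, so $c>m_0$. ∎

## Appendix B. Two Inequalities

**Lemma 2.** *For all $\xi,\eta\in[-1,1]$,*
$$\xi^2\eta^2\le4\,\Phi_\eta(\xi)\,\Phi_\xi(\eta).$$
*Equivalently, $(C-\rho)^2\le4AB$.*

*Proof.* If $\xi\eta\le0$, then $(1-\rho\eta z)k(z)\ge1$ for $z$ between $0$ and $\xi$. Thus $\Phi_\eta(\xi)\ge\xi^2/2$, and likewise $\Phi_\xi(\eta)\ge\eta^2/2$. By symmetry and continuity, it remains to treat $0<\xi\le\eta<1$.

Let $S_j=1+\rho^2+\dots+\rho^{2j-2}$, so that $k(z)=\sum_{j\ge1}S_jz^{2j-2}$. Termwise integration gives
$$\frac{2\Phi_\eta(\xi)}{\xi^2}=1+\sum_{j\ge1}\frac{S_{j+1}\,\xi^{2j}}{(j+1)(2j+1)}-\eta\,n(\xi),$$
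where
$$n(z)=\sum_{j\ge1}e_jz^{2j-1},\qquad e_j=\frac{\rho S_j}{j(2j+1)}.$$
With $\rho=e^{-a}$, the quantity $S_j/(j\rho^{j-1})=\sinh(ja)/(j\sinh a)$ increases with $j$. Hence $S_{j+1}/(j+1)\ge\rho S_j/j$. Putting $d=\eta-\xi$, we obtain
$$\frac{2\Phi_\eta(\xi)}{\xi^2}\ge1-d\,n(\xi),\qquad\frac{2\Phi_\xi(\eta)}{\eta^2}\ge1+d\,n(\eta).\tag{18}$$

Since $e_j\le1/(2j+1)$, the Cauchy–Schwarz inequality gives, for $0<z<1$,
$$n(z)^2\le\Big(\sum_j(2j-1)e_jz^{2j-2}\Big)\Big(\sum_j\frac{e_jz^{2j}}{2j-1}\Big)\le n'(z)\sum_j\frac1{4j^2-1}=\frac{n'(z)}2.$$
Therefore $1/n(\xi)-1/n(\eta)\ge d$, and
$$\big(1-d\,n(\xi)\big)\big(1+d\,n(\eta)\big)=1+d\,n(\xi)n(\eta)\Big[\frac1{n(\xi)}-\frac1{n(\eta)}-d\Big]\ge1.$$
In particular, both lower bounds in (18) are positive. Multiplying them completes the proof. ∎

**Lemma 3.** *For $m\in[c,1)$, $\xi\in[\rho,1]$ and $\eta\in[-1,1]$,*
$$\gamma_m^2(m-\xi)^2\,\Phi_\eta(\xi)\le\kappa^2\xi^2\,\Psi_\eta(\xi,m).$$

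*Proof.* Both sides are affine in $\eta$, so assume $\eta=\pm1$, and take $\xi<1$. By (16), it suffices to show that
$$r(\xi,m):=\frac{\mathbb E\big[(1+mW)^{-2}(1+\xi W)^{-1}\big]}{\mathbb E\big[(1+\xi W)^{-1}\big]}\ge\frac{\gamma_m^2}{\kappa^2}.$$
We use Chebyshev's association inequality: reweighting a probability measure by a positive decreasing function does not lower the mean of a decreasing function.

*1) Reduction to $\xi=\rho$.* Both $(1+mW)^{-2}$ and $(1+\rho W)/(1+\xi W)$ are nonincreasing in $W$. Hence $r(\xi,m)\ge r(\rho,m)$.

*2) Reduction to $m=c$.* The derivative $\partial_m\ln r(\xi,m)$ is the mean of the decreasing function $-2W/(1+mW)$ under the weight $(1+mW)^{-2}(1+\xi W)^{-1}$. Consequently,
$$\partial_m\ln r(\rho,m)\ge\partial_m\ln r(0,m).$$
By (16),
$$r(0,m)=\frac{2N(m)}{m^2},\qquad N(m)=\int_0^mz(1-\rho\eta z)k(z)\,dz.$$
We claim that, for $m\ge c$,
$$N(m)\le\frac{m^2(1-\rho\eta m)}{2(1-m^2)}.\tag{19}$$
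For $\eta=-1$, use $1+\rho z\le1+\rho m$ and $k(z)\le(1-z^2)^{-2}$. For $\eta=1$,
$$N(m)\le-\tfrac12\ln(1-m^2)\le\frac{m^2}{2\sqrt{1-m^2}},$$
and $m\ge m_0$ is equivalent to $\sqrt{1-m^2}\le1-\rho m$. This proves (19).

Using (19) and $\operatorname{artanh}(\rho m)\ge\rho m$, we obtain
$$\frac{N'(m)}{N(m)}\ge\frac2{m(1-\rho^2m^2)}\ge\frac{d}{dm}\ln\operatorname{artanh}^2(\rho m).$$
Thus $r(0,m)/\gamma_m^2$ is nondecreasing on $[c,1)$, and so is $r(\rho,m)/\gamma_m^2$.

*3) The case $\xi=\rho$, $m=c$.* Put
$$P=\kappa\rho,\qquad P_*=\gamma_c(c-\rho),\qquad K=\Phi_\eta(\rho),\qquad K_*=\Psi_\eta(\rho,c).$$
We must show that $P_*^2K\le P^2K_*$. Formulas (11) and (12) agree at $\xi=\rho$, so
$$\eta(P-P_*)=K-K_*=\int_0^c(\rho-z)(1-\rho\eta z)k(z)\,dz=\rho\eta\int_0^c(z-\rho)^2k(z)\,dz,$$
where the last equality uses (2). In particular, $P>P_*>0$. If $\eta=-1$, then $K<K_*$ and we are done.

If $\eta=1$, then $K>K_*$. Let $E=P-K=P_*-K_*$. From $\kappa=\Phi_1(c)/c$ and (16),
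$$E=\rho\Big[\frac{\Phi_1(c)}c-\frac{\Phi_1(\rho)}\rho\Big]=\frac{\rho(c-\rho)}2\,\mathbb E\frac1{(1+cW)(1+\rho W)}.$$
By (16) again, the Cauchy–Schwarz inequality gives $E^2\le KK_*$. Therefore
$$P^2K_*-P_*^2K=(K-K_*)(KK_*-E^2)\ge0.\qquad∎$$

## Appendix C. Proof of Theorem 1

Formula (8) is part of Lemma 1. By (10), inequality (9) is equivalent to $L_m\le\kappa^2\Phi_\xi(\eta)$. By symmetry, there are two cases to consider.

*1) The case $\xi\ge\rho$.* Lemmas 3 and 2 give
$$\gamma_m^2(m-\xi)^2\eta^2\,\Phi_\eta(\xi)\le\kappa^2\xi^2\eta^2\,\Psi_\eta(\xi,m)\le4\kappa^2\,\Psi_\eta(\xi,m)\,\Phi_\eta(\xi)\,\Phi_\xi(\eta).$$
Divide by $\Phi_\eta(\xi)>0$ and apply the arithmetic–geometric mean inequality:
$$\gamma_m\eta(m-\xi)\le\Psi_\eta(\xi,m)+\kappa^2\Phi_\xi(\eta).$$
By (11), this is the required bound.

*2) The case $|\xi|\le\rho$.* Lemma 2 gives $\kappa\xi\eta\le\Phi_\eta(\xi)+\kappa^2\Phi_\xi(\eta)$. By (12), this settles $m=c$. We now show that $\Delta_m$ is nonincreasing in $m$ on $[c,1)$.

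Here $\Gamma=C$, and $\xi\eta\le\rho$ implies $C\le m_0<m$. With primes denoting derivatives in $m$,
$$\partial_m\Delta_m=s_m'(C-m)-\gamma_m'(C-\rho).$$
The function $\gamma_m$ is increasing. Since $\gamma_m\ge\rho$ and $m\ge\rho$,
$$0\le\gamma_m'=\frac1m\Big[\frac\rho{1-\rho^2m^2}-\gamma_m\Big]\le\frac1{1-\rho^2m^2}\le s_m'.$$
If $C\ge\rho$, both terms of $\partial_m\Delta_m$ are nonpositive. If $C<\rho$, their sum is at most $(\gamma_m'-s_m')(\rho-C)\le0$. This completes the proof of (9).

*3) Averaging.* Let $(R_1,R_2,D)$ be achievable with some number of messages, where $0<D\le p$. Take $U$ as in (1) and $m=\max\{c,1-2D\}$. Then
$$R_1+\kappa^2R_2\overset{(a)}{\ge}I(X;U|Y)+\kappa^2\,\mathbb EB\overset{(b)}{\ge}I(X;U|Y)+\mathbb E\Delta_m\overset{(c)}{=}T_m(D_U)\overset{(d)}{\ge}R_{\rm WZ}(D),$$
where

- step $(a)$ uses (1) and (4);
- step $(b)$ is (9);
- step $(c)$ is (5);
- step $(d)$ uses $D_U\le D$, $s_m>0$ and (6).

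The case $D>p$ is trivial. The case $D=0$ and the passage to the closure $\mathcal R$ follow from the continuity of $R_{\rm WZ}$. ∎
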